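\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\se}{\;{\stackrel{s}\hookrightarrow}\;}
\newcommand{\la}{\lambda}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\tl}{\boldsymbol{t}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Ellipsoids in integral polydiscs: a short proof]{A short computation of the ellipsoid embedding function of integral polydiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each integer $b \ge 2$, Cristofaro-Gardiner, Frenkel and Schlenk computed the factor $c_b(a)$ by which the polydisc $P(1,b)$ must be dilated to contain a symplectic image of the ellipsoid $E(1,a)$. We give a short proof of their theorem.

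The new ingredient is a sufficient condition for a class on a blow-up of $S^2\times S^2$ to pair non-negatively with all exceptional classes. It is a single inequality, obtained by completing a square. At most three explicit changes of basis bring each class that we need into its range. The argument is the same for all $b \ge 2$, and it does not depend on the continued fraction of~$a$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and result}

\subsection{Introduction}
Gromov's Nonsqueezing Theorem~\cite{Gr} shows that symplectic embeddings obey constraints other than volume. For four-dimensional ellipsoids these constraints can sometimes be determined completely. In $\mathbb{C}^2$ with its standard symplectic form, let
$$
E(a,b)=\Bigl\{ \tfrac{\pi|z_1|^2}{a}+\tfrac{\pi|z_2|^2}{b}<1 \Bigr\},
\qquad
P(a,b)=\bigl\{ \pi|z_1|^2<a,\ \pi|z_2|^2<b \bigr\}.
$$
We write $\se$ for the existence of a symplectic embedding, and for $a,b\ge1$ we set
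$$
c_b(a)\,=\,\inf\bigl\{\la>0 \mid E(1,a)\se P(\la,\la b)\bigr\}.
$$
Comparing volumes gives $c_b(a)\ge\sqrt{a/2b}$.

McDuff and Schlenk~\cite{MS} solved the analogous problem with a ball as target, and Frenkel and M\"uller~\cite{FM} computed~$c_1$. Both answers contain an infinite staircase. Burkhart, Panescu and Timmons~\cite{BPT} studied $c_b$ by means of ECH capacities. Cristofaro-Gardiner, Frenkel and Schlenk~\cite{CFS} then found $c_b$ for all integers $b\ge2$, where only finitely many steps occur. Later, Usher~\cite{Us} discovered infinite staircases for certain irrational~$b$, and Jin and Lee~\cite{JL} found, for real $b>2$, the point beyond which $c_b$ equals the volume bound. This note gives a new proof of the theorem of~\cite{CFS}.

\subsection{Result}
Fix an integer $b\ge2$. For integers $k\ge0$ put
$$
u_b(k)=\frac{(2b+k)^2}{2b},\qquad v_b(k)=2b\Bigl(\frac{2b+2k+1}{2b+k}\Bigr)^2 .
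$$
Then $u_b(k)\le 2b+2k+1\le v_b(k)$ if $k^2\le 2b$, and both inequalities are strict if $k^2<2b$. Also $u_b(0)=2b$ and $v_b(0)=u_b(1)$. Finally, put
$$
\alpha_b=\frac1b\Bigl(b^2+2b+\sqrt{(b^2+2b)^2-1}\Bigr),\qquad
\beta_b=2b+4+\frac1{2b(b+1)^2}.
$$

\begin{theorem}[\cite{CFS}]\label{t:main}
Let $b\ge2$ be an integer.
\begin{itemize}
\item[(i)] On $[1,2b]$ we have $c_b(a)=1$.
\item[(ii)] For each $k\in\{0,1,\dots,\lfloor\sqrt{2b}\rfloor\}$,
$$
c_b(a)=\begin{cases}
\frac{a}{2b+k} & \text{on } [u_b(k),\,2b+2k+1],\\[0.2em]
\frac{2b+2k+1}{2b+k} & \text{on } [2b+2k+1,\,v_b(k)].
\end{cases}
$$
\item[(iii)] Near $2b+4$,
$$
c_b(a)=\begin{cases}
\frac{ba+1}{2b(b+1)} & \text{on } [\alpha_b,\,2b+4],\\[0.2em]
1+\frac{2b+1}{2b(b+1)} & \text{on } [2b+4,\,\beta_b].
\end{cases}
$$
\end{itemize}
At all other points $a\ge1$ we have $c_b(a)=\sqrt{a/2b}$.
\end{theorem}

\subsection{Method}
Like~\cite{CFS}, we start from the general description of $c_b(a)$ by exceptional classes (Theorem~\ref{t:known}). We use no result proved in~\cite{CFS}.

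The difficulty is to show that the volume bound is attained between the steps. The proof in~\cite{CFS}, which is the only one we know of, applies Cremona moves to a vector built from the weight expansion of~$a$ until this vector is reduced. The moves depend on how the small weights compare with several auxiliary numbers. This leads to four sections of nested cases. For $b=2$, a separate argument with error estimates and a finite search is used.

We replace the condition of being reduced by Proposition~\ref{p:crit}, which is a lower bound on a sum $\sum f(x_i)$ over the weights. The order of the weights plays no role in it. As a result we never have to move the small weights. We need to know only an upper bound for them and the sum of their squares.

Several ingredients are borrowed. Our ``flips'' are the classical elementary transformations of ruled surfaces. They are products of Cremona moves, and such products appear in the work of Buse and Pinsonnault on equal balls~\cite{BP} and throughout~\cite{CFS}. The obstructions in Lemma~\ref{l:lower} are those found in~\cite{CFS}. Recovering a step from three of its points is an argument of~\cite{MS}, also used in~\cite{CFS}. The idea of combining the two Diophantine equations of an exceptional class to exclude obstructions goes back at least to Biran~\cite{Bi}, and is developed in~\cite{MS,FM}. The closest statement to our criterion that we know of is Proposition~3.5\,(ii) of~\cite{CFS}, which we recover as a special case in Section~\ref{s:large}. We have not found Proposition~\ref{p:crit} itself in the literature.

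\section{Methods of proof}

\subsection{Translation to exceptional classes}
For rational $x\ge y>0$ define a finite sequence by $W(x,y)=W(y,x)=(y,W(x-y,y))$, where $W(0,y)$ and $W(y,0)$ are empty. It lists the sides of squares that tile an $x\times y$ rectangle. Hence its entries are at most $\min\{x,y\}$, and their squares sum to~$xy$. The \emph{weight expansion} of a rational number $a\ge1$ is $\ww(a)=W(a,1)$.

Let $Y_r$ be the blow-up of $S^2\times S^2$ at $r\ge1$ points. Let $S_1,S_2$ be the classes of the two factors, and $X_1,\dots,X_r$ those of the exceptional divisors. We write $(\xi,\eta;\xx)$ for $\xi S_1+\eta S_2-\sum x_iX_i\in H_2(Y_r;\RR)$, and $x^{\times \ell}$ for an entry repeated $\ell$ times. The intersection product is
$$
(\xi,\eta;\xx)\cdot(d,e;\mm)\,=\,\eta d+\xi e-\sum x_im_i .
$$
Let $\ce$ be the set of \emph{exceptional classes}: the classes of smoothly embedded spheres with self-intersection $-1$ and first Chern number~$1$. For $E=(d,e;\mm)\in\ce$ these two conditions read
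\begin{equation}\label{e:dio}
\sum m_i^2=2de+1,\qquad \sum m_i=2d+2e-1 .
\end{equation}
Distinct exceptional classes have non-negative intersection, see \cite[Prop.~1.2.12]{MS} or \cite[Prop.~3.8]{FM}.

Call $V\in H_2(Y_r;\RR)$ \emph{admissible} if $V\cdot V\ge0$ and $V\cdot E\ge0$ for all $E\in\ce$. The following theorem combines results of McDuff--Polterovich~\cite{MP}, Biran~\cite{Bi}, Li--Liu~\cite{LL}, McDuff~\cite{Mc} and Frenkel--M\"uller~\cite[Prop.~1.4]{FM}. It is stated in these coordinates in~\cite[\S\,1.1]{Us}.

\begin{theorem}\label{t:known}
Let $a\ge1$ be rational, and let $b\ge1$ and $\la>0$ be real. Then $\la\ge c_b(a)$ if and only if $(b\la,\la;\ww(a))$ is admissible.
\end{theorem}

The classes $X_i$ and $S_1-X_i$ are exceptional, and their products with $(\xi,\eta;\xx)$ are $x_i$ and $\eta-x_i$. Therefore
\begin{equation}\label{e:nec}
0\le x_i\le\eta \quad\text{for all $i$, if $(\xi,\eta;\xx)$ is admissible.}
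\end{equation}
For the same reason, every $(d,e;\mm)\in\ce$ that is not of the form $X_i$ or $S_1-X_i$ satisfies
\begin{equation}\label{e:me}
0\le m_i\le e \quad\text{for all $i$}, \qquad\text{and}\qquad e\ge1 .
\end{equation}
Here $e=0$ is excluded because it would force $\mm=0$, contrary to~\eqref{e:dio}. In particular $e\ge0$ for all exceptional classes, so $S_1$ is admissible.

\subsection{Flips}
The \emph{swap} exchanges $\xi$ and~$\eta$. For an even number $N\le r$, the \emph{$N$-flip} sends $(\xi,\eta;\xx)$ to
$$
\Bigl(\xi+\tfrac N2\,\eta-\sum_{i\le N}x_i,\ \eta;\ \eta-x_1,\dots,\eta-x_N,\ x_{N+1},\dots,x_r\Bigr).
$$
It is the product, over the pairs $(i,j)=(1,2),\dots,(N-1,N)$, of the reflections in the classes $S_1-X_i-X_j$ and $X_i-X_j$. These classes are represented by embedded spheres of self-intersection~$-2$ and Chern number~$0$, so the reflections are induced by Dehn twists. Thus flips, like the swap, come from orientation preserving diffeomorphisms that fix the first Chern class. They therefore preserve the intersection product, the set~$\ce$, and admissibility.

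\subsection{A criterion for admissibility}
For $\eta>0$ and $0\le x\le\eta$ define
$$
f_\eta(x)\,=\,\min\bigl\{x^2,\ \tfrac12x(\eta-x),\ (\eta-x)^2\bigr\}.
$$
The three expressions realize the minimum on the first, second and last third of $[0,\eta]$, respectively. The quotient $f_\eta(x)/x^2$ is non-increasing. Hence
\begin{equation}\label{e:tail}
\sum f_\eta(x_i)\,\ge\,\frac{f_\eta(w)}{w^2}\sum x_i^2
\qquad\text{if } 0<w\le\eta \text{ and all } x_i\in[0,w].
\end{equation}

\begin{proposition}\label{p:crit}
Let $V=(\xi,\eta;\xx)$ satisfy $\eta>0$, $V\cdot V\ge0$ and $0\le x_i\le\eta$ for all~$i$. If
$$
V\cdot V+\sum f_\eta(x_i)\,\ge\,\eta^2,
$$
then $V$ is admissible.
\end{proposition}

\begin{proof}
After rescaling, $\eta=1$. The products of $V$ with $X_i$ and $S_1-X_i$ are non-negative by assumption. So let $E=(d,e;\mm)\in\ce$ satisfy~\eqref{e:me}. Put
\begin{align*}
Q(m,x)&=m^2+2m-2(e+2)mx+e(e+2)x^2\\
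&=\bigl(m+1-(e+2)x\bigr)^2+2(e+2)\,x(1-x)-1 .
\end{align*}
We claim that
\begin{equation}\label{e:Q}
Q(m,x)\,\ge\,(4e-1)f_1(x)\qquad\text{for } 0\le m\le e,\ 0\le x\le1 .
\end{equation}
For $x\le\frac13$ and for $\frac13\le x\le\frac23$ this follows, respectively, from the identities
\begin{align*}
Q(m,x)-(4e-1)\,x^2&=\bigl(m-(e-1)x\bigr)^2+2m(1-3x),\\
Q(m,x)-(4e-1)\,\tfrac12x(1-x)&=\bigl(m+1-(e+2)x\bigr)^2+\tfrac12(3x-1)(2-3x).
\end{align*}
The case $x\ge\frac23$ reduces to the first one, since $Q(e-m,1-x)=Q(m,x)$ and $f_1(1-x)=f_1(x)$.

Now sum the first formula for $Q$ over~$i$. By~\eqref{e:dio} we have $\sum(m_i^2+2m_i)=2(e+2)d+4e-1$, and moreover $\sum x_i^2=2\xi-V\cdot V$. This gives
$$
2(e+2)\,V\cdot E\,=\,\sum Q(m_i,x_i)+e(e+2)\,V\cdot V-(4e-1).
$$
Since $e(e+2)-(4e-1)=(e-1)^2\ge0$, we conclude from~\eqref{e:Q} that
$$
2(e+2)\,V\cdot E\,\ge\,(4e-1)\Bigl(\sum f_1(x_i)+V\cdot V-1\Bigr)\,\ge\,0. \qedhere
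$$
\end{proof}

\section{First applications of flips}

From now on we write
$$
n=2b\ge4,\qquad z=\la-1 .
$$
The function $c_b(a)$ is non-decreasing. The function $c_b(a)/a$ is non-increasing, because $E(1,\tau a)\subset E(\tau,\tau a)$ for $\tau\ge1$. Hence $c_b$ is continuous, and in all proofs we may take $a$ rational.

\subsection{Four vectors}
Let $k\ge0$ be an integer, let $N=n+2k$, and suppose that $N-1<a\le N+1$. Put
$$
w=|a-N|,\qquad s=\max\{N-a,0\}.
$$
Then $\ww(a)=(1^{\times(N-1)},1-s,\tl)$, where $\tl=W(1,w)$ if $a\ge N$ and $\tl=W(1-w,w)$ if $a<N$. We shall use only two properties of~$\tl$:
\begin{equation}\label{e:t}
\text{all $t_j$ lie in $[0,w]$,}\qquad\text{and}\qquad \sum t_j^2=w \ \text{ if } a\ge N .
\end{equation}
Applying twice an $N$-flip followed by the swap, we obtain in turn
\begin{align*}
V_1&=\bigl(b\la,\la;\ 1^{\times(N-1)},\,1-s,\,\tl\bigr),\\
V_2&=\bigl(\la,A;\ z^{\times(N-1)},\,z+s,\,\tl\bigr),\\
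V_3&=\bigl(A,B;\ p^{\times(N-1)},\,p-s,\,\tl\bigr),
\end{align*}
where
\begin{equation}\label{e:AB}
A=(n+k)\la-N+s,\qquad p=A-z,\qquad B=\la+\tfrac N2A-Nz-s .
\end{equation}

For $k=2$ we apply one more $N$-flip. In this case $N=n+4$ and
\begin{equation}\label{e:k2}
\begin{aligned}
A&=(n+2)z-2+s, & B&=(2b^2+4b+1)z-(n+3)+(b+1)s,\\
p&=(n+1)z-2+s, & \qquad q&:=B-p=n(b+1)z-(n+1)+bs .
\end{aligned}
\end{equation}
By~\eqref{e:AB} we have $A+2B-Np+s=A+2\la-Nz-s=0$. The first entry of the flip of~$V_3$ is thus $A+(b+2)B-Np+s=bB$, and this flip is
$$
V_4=\bigl(bB,B;\ q^{\times(N-1)},\,q+s,\,\tl\bigr).
$$
Note that
\begin{equation}\label{e:mu}
q=2b(b+1)\bigl(\la-\mu(a)\bigr),\qquad\text{where}\quad \mu(a):=\frac{b\min\{a,2b+4\}+1}{2b(b+1)} .
\end{equation}

All the $V_j$ have square $n\la^2-a$. By Theorem~\ref{t:known}, each of them is admissible if and only if $\la\ge c_b(a)$.

\subsection{The lower bounds, and two special values}

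\begin{lemma}\label{l:lower}
We have $c_b(n+2k+1)\ge\frac{n+2k+1}{n+k}$ for all $k\ge0$, and $c_b(a)\ge\mu(a)$ for $n+3<a\le n+5$.
\end{lemma}

\begin{proof}
Take $\la=c_b(a)$. At $a=N+1$ we have $s=0$ and $\tl=(1)$, so~\eqref{e:nec} applied to $V_2$ gives $1\le A=(n+k)\la-N$. For $k=2$, \eqref{e:nec} applied to $V_4$ gives $q\ge0$.
\end{proof}

\begin{lemma}\label{l:points}
We have $c_b(a)=\sqrt{a/n}$ at $a=u_b(0)$ and at $a=u_b(1)$.
\end{lemma}

\begin{proof}
The $2j$-flip and the swap take $(j,1;1^{\times2j})$ to $S_1$, so this vector is admissible. Let $\la=\sqrt{a/n}$. At $a=u_b(0)=n$ we have $V_1=(b,1;1^{\times2b})$. At $a=u_b(1)=n+2+\frac1n$, with $k=1$, we have $z=A=\frac1n$ and $\tl=(\frac1n)^{\times n}$. Hence $V_2=\frac1n\,(n+1,1;1^{\times(2n+2)})$.
\end{proof}

\subsection{Reduction of Theorem~\ref{t:main} to three propositions}
The following statements are proved in Sections~\ref{s:large}, \ref{s:gaps} and~\ref{s:affine}, in this order.

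\begin{proposition}\label{p:large}
If $a\ge(\sqrt n+1)^2$, then $c_b(a)=\sqrt{a/n}$.
\end{proposition}

\begin{proposition}\label{p:gaps}
Let $k\ge3$ and $(k-1)^2<n$. If $a\in[v_b(k-1),u_b(k)]$ and $a\le(\sqrt n+1)^2$, then $c_b(a)=\sqrt{a/n}$.
\end{proposition}

\begin{proposition}\label{p:affine}
If $a\in[v_b(1),u_b(2)]$, then $c_b(a)=\max\{\sqrt{a/n},\,\mu(a)\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Nonsqueezing gives $c_b(1)\ge1$, and $c_b(n)=1$ by Lemma~\ref{l:points}. This proves~(i).

The line $\frac{ba+1}{2b(b+1)}$ meets $\sqrt{a/n}$ at the roots of $b^2a^2-2b(b^2+2b)a+1$. These are $\alpha_b$ and $\frac1{b^2\alpha_b}<1$, and their sum is $n+4$. The constant $\mu(n+4)=1+\frac{2b+1}{2b(b+1)}$ meets $\sqrt{a/n}$ at $\beta_b$. Since $\alpha_b>4$, we have
$$
v_b(1)=n+4-\tfrac4{(n+1)^2}\,<\,\alpha_b\,<\,n+4\,<\,\beta_b\,<\,n+4+\tfrac4n=u_b(2).
$$
Proposition~\ref{p:affine} therefore gives~(iii), and it gives $c_b(a)=\sqrt{a/n}$ on $[v_b(1),\alpha_b]$ and on $[\beta_b,u_b(2)]$.

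Let $K=\lfloor\sqrt n\rfloor\ge2$. For $3\le k\le K$ we have $u_b(k)\le(\sqrt n+1)^2$, so Proposition~\ref{p:gaps} gives $c_b(a)=\sqrt{a/n}$ on $[v_b(k-1),u_b(k)]$. The same equality holds on $[v_b(K),\infty)$. Indeed, if $K^2=n$, then $v_b(K)=(\sqrt n+1)^2$ and Proposition~\ref{p:large} applies. Otherwise we also use Proposition~\ref{p:gaps} with $k=K+1$, noting that $u_b(K+1)\ge(\sqrt n+1)^2$.

It remains to prove~(ii). Let $0\le k\le K$. By the above and Lemma~\ref{l:points}, $c_b$ equals the volume bound at $u_b(k)$ and at $v_b(k)$, that is,
$$
\frac{c_b(u_b(k))}{u_b(k)}=\frac1{n+k},\qquad c_b(v_b(k))=\frac{n+2k+1}{n+k}.
$$
By Lemma~\ref{l:lower}, $c_b(n+2k+1)\ge\frac{n+2k+1}{n+k}$. The non-increasing function $c_b(a)/a$ is thus constant on $[u_b(k),n+2k+1]$, and the non-decreasing function $c_b(a)$ is constant on $[n+2k+1,v_b(k)]$.
\end{proof}

\section{The interval $[(\sqrt{2b}+1)^2,\infty)$}\label{s:large}

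\begin{proof}[Proof of Proposition~\ref{p:large}]
Let $\la=\sqrt{a/n}$, so that $z\ge1/\sqrt n$. The vector $(b\la,\la;\ww(a))$ has square zero, and its weights $w_i$ are at most $1<\la$. By~\eqref{e:tail},
$$
\sum f_\la(w_i)\,\ge\,a f_\la(1)\,=\,n\la^2\min\{1,\tfrac z2,z^2\}\,\ge\,\la^2,
$$
where the last step uses $n\ge4$. Proposition~\ref{p:crit} shows that the vector is admissible.
\end{proof}

\section{The intervals $[v_b(k-1),u_b(k)]$ for $k\ge3$}\label{s:gaps}

For $\la=\sqrt{a/n}$ and any~$k$, set $\delta=k-nz$. Then
\begin{equation}\label{e:delta}
(n+k)\la-N=kz-\delta,\qquad (n+k)\la-a=\la\delta .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:gaps}]
Let $\la=\sqrt{a/n}$. The assumptions on $a$ say that
$$
0\le\delta\le(k-1)z\qquad\text{and}\qquad z\le1/\sqrt n .
$$
We have $a\ge v_b(k-1)>N-1$ and $a-N=nz^2-2\delta\le1$, so $V_2$ is defined. We apply Proposition~\ref{p:crit} to it.

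Since $N-s=\min\{a,N\}$, equations~\eqref{e:AB} and~\eqref{e:delta} give
$$
A\,=\,kz-\delta+s\,=\,\max\{kz-\delta,\ \la\delta\}.
$$
The first expression shows that $A\ge z+s$. Also $A\ge w$: for $a\le N$ we have $w=s$, and for $a\ge N$ we have $A=\la\delta+w$. So all weights of $V_2$ lie in $[0,A]$.

The second expression shows that $A\ge\max\{kz-\delta,\delta\}\ge\frac k2z\ge\frac32z$. It also shows that $A\le kz$, because $(k-1)z\le1$ and hence $\la\delta\le(1+z)(k-1)z\le kz$. Thus $z\in[\frac Ak,\frac{2A}3]$. On this interval $f_A\ge A^2/k^2$, since $f_A\ge A^2/9$ on the middle third of $[0,A]$ and $k\ge3$. Finally, $N-1=n+2k-1>k^2$. Therefore $(N-1)f_A(z)\ge A^2$, and $V_2$ is admissible.
\end{proof}

\section{The interval $[v_b(1),u_b(2)]$}\label{s:affine}

Here $k=2$ and $N=n+4$, and the interval lies in $(N-1,N+1]$.

\subsection{Two identities}
From~\eqref{e:k2} we read off
\begin{equation}\label{e:id1}
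A-2B\,=\,np-4q-s\,=\,2(n+2)-n(n+3)z-(n+1)s .
\end{equation}
Furthermore,
\begin{equation}\label{e:id2}
4B-(n+3)w\,=\,z(A-2B)+s(p-s)+(n+3)(n\la^2-a).
\end{equation}
Indeed, $a=n+4+w-2s$, and with this substitution both sides of~\eqref{e:id2} expand to
$$
(2n^2+8n+4)z+(2n+4)s-(n+3)(w+4).
$$

\subsection{Proof of Proposition~\ref{p:affine}}
Let $\la=\max\{\sqrt{a/n},\mu(a)\}$. By Lemma~\ref{l:lower} and the volume bound, $c_b(a)\ge\la$. It thus suffices to show that $V_3$ or $V_4$ is admissible.

By~\eqref{e:mu}, the numbers $n\la^2-a$ and $q$ are non-negative, and one of them vanishes. Since $\la\ge\sqrt{v_b(1)/n}=1+\frac2{n+1}$, we also have
$$
p-s=(n+1)z-2\,\ge\,0,
$$
with strict inequality if $a\ge N$. Hence $p>0$, and so $A=z+p>0$ and $B=p+q>0$.

\medskip\noindent
{\bf Case 1: $A\ge2B$.}
All terms on the right of~\eqref{e:id2} are non-negative, whence $w\le\frac47B<\frac35B$. Let $V=V_3$ if $p\le q$, and let $V=V_4$ otherwise. In both cases $V=(\xi,B;\xx)$ with $\xi\ge2B$.

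The first $N-1$ weights of $V$ equal $\min\{p,q\}\le\frac12B$. The weight $x_N$ is $p-s$ or $q+s$. It lies in $[0,B]$, because these two numbers are non-negative and add up to~$B$. The remaining weights are at most~$w$. So every weight other than $x_N$ lies in $[0,\frac35B]$, where $f_B(x)\ge\frac13x^2$. It follows that
$$
V\cdot V+\sum f_B(x_i)\,\ge\,\tfrac13\Bigl(V\cdot V+\sum x_i^2-B^2\Bigr)\,=\,\tfrac13\,(2\xi B-B^2)\,\ge\,B^2 .
$$
By Proposition~\ref{p:crit}, $V$ is admissible.

\medskip\noindent
{\bf Case 2: $A<2B$.}
Since $np\ge s$, identity~\eqref{e:id1} shows that $q>0$. Hence $a=n\la^2$. If $s$ were positive, then $s=N-a=4-2nz-nz^2$, and~\eqref{e:id1} would give
$$
A-2B=n\la\bigl((n+1)z-2\bigr)\ge0 .
$$
So $s=0$ and $a=N+w$. From $a\le u_b(2)$ we get $\delta=2-nz\ge0$, $\la\le\frac32$ and $w\le\frac4n$. Equations~\eqref{e:AB} and~\eqref{e:delta} become
$$
A=2p+\delta=w+\la\delta,\qquad B=\la-(b+2)\delta .
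$$
The swap of $V_3$ is $(B,A;p^{\times N},\tl)$. It has square zero, and its weights lie in $[0,A]$. By Proposition~\ref{p:crit} it suffices to prove that
\begin{equation}\label{e:goal}
Nf_A(p)+\sum f_A(t_j)\,\ge\,A^2 .
\end{equation}

Suppose that $w\le\frac13A$. Then $\delta=(A-w)/\la\ge\frac13A$, and so $p\le\frac13A$ as well. The left side of~\eqref{e:goal} is then the sum of the squares of the weights, which is $2AB>A^2$.

Suppose that $w>\frac13A$. We have $\la\ge4\delta$ because $B>0$, and $\la^2=\frac an\ge\frac8n\ge2w$. With~\eqref{e:tail} and~\eqref{e:t} this gives
$$
\sum f_A(t_j)\,\ge\,\frac{f_A(w)}w\,=\,\min\Bigl\{\frac{\la\delta}2,\ \frac{\la^2\delta^2}w\Bigr\}\,\ge\,2\delta^2 .
$$
On the other hand, $f_A(p)=\min\{p^2,\frac12p(p+\delta)\}$, and
$$
8p^2=A^2-2\delta^2+(2p-\delta)^2,\qquad 4p(p+\delta)=A^2-\delta^2 .
$$
Since $N\ge8$, we obtain $Nf_A(p)\ge A^2-2\delta^2$. Adding the two estimates yields~\eqref{e:goal}. This proves Proposition~\ref{p:affine}, and with it Theorem~\ref{t:main}. \qed

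\end{document}
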